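# The String-Like and Massless Spectrum of Two Dimensional (1,1) Super Yang-Mills at Finite $N$ and Large Resolution

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the $(1,1)$ supersymmetric SU($N$) gauge theory in $1+1$ dimensions in Discrete Light-Cone Quantization, holding $N$ fixed while the resolution $K$ grows. Numerical work has found a tower of string-like states, made of about $K$ partons, whose masses decrease with $K$. We prove that this tower cannot stay light at any finite $N$: states with the observed parton content obey $M^2>4K/N$, in units of $g^2N/\pi$. We then find the exact limiting distribution of $M^2/K^2$ in every sector with $K-\ell$ partons. Light massive multiplets with this many partons are absent for SU(2), and are possible for SU($N$) only if a smaller gauge group has more massless states than its index requires. We compute this index in closed form for all $N$ and $K$.

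## 1 Introduction

Few gauge theories allow their bound states to be computed from first principles, so ideas about string-like behavior are often tested in two dimensions. A basic example is the $(1,1)$ theory obtained by dimensionally reducing ${\cal N}=1$ SYM$_{2+1}$. Matsumura, Sakai and Sakai [1] showed that its Discrete Light-Cone Quantization (DLCQ) [2] preserves supersymmetry if one discretizes the supercharge.

Antonuccio, Lunin and Pinsky [3] diagonalized this theory at finite $N$ for $K\le 8$. Each increase in $K$ produced a new lightest massive state, with more partons. They concluded that string-like states dominate the low energy spectrum and accumulate at or near zero mass. They also reported $2^{K-1}$ massless states.

The most precise later results are for $N=\infty$ and $K\le17$ [4, 5]. There the lightest massive state follows $M^2\approx 88.85/K$, and there are $2(K-1)$ massless single trace states. Multi-trace massless states were counted from these in [6]. It is also known that continuum bound states need infinitely many Fock components [7]. To our knowledge, no results are available for fixed $N$ and large $K$, which is the limit that defines the finite $N$ theory.

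We treat this limit analytically, and find that the string-like states behave in the opposite way to the extrapolation from small $K$. We obtain four results:

1. an exact index, which bounds the number of massless states from below for all $N$ and $K$;
2. an explicit lower bound, linear in $K$, on $M^2$ for the observed tower;
3. the limiting spectrum in every sector with $K-\ell$ partons;
4. a proof that light massive multiplets in these sectors would require the index bound to be exceeded for a smaller gauge group.

The paper is arranged as follows. Section 2 recalls the supercharge. Section 3 puts the finite $N$ problem in a form suited to large $K$. The four results are derived in Section 4, and Section 5 discusses what remains open.

## 2 The (1,1) Supercharge in 1+1 Dimensions

Let $a_k$ and $b_k$, $k=1,2,\dots$, be the traceless matrices of operators that create a boson and a fermion of momentum $kP^+/K$. Zero modes are omitted, as in [3]. The components along an orthonormal Hermitian basis of matrices are canonically normalized oscillators. States are polynomials in these components, and ${\cal H}_K$ is the space of singlets of total momentum $K$.

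The supercharge $Q^-$ of [1, 3] is a constant times $i(X-X^\dagger)$, where $X$ is the odd derivation

$$
\begin{aligned}
Xa_k&=\sum_{k_1+k_2=k}\frac{k_2+k}{2k_1\sqrt{k_2k}}\,[b_{k_1},a_{k_2}],\\
Xb_k&=\sum_{k_1+k_2=k}\left\{\frac{k_2-k_1}{2k\sqrt{k_1k_2}}\,a_{k_1}a_{k_2}+\Big(\frac1{k_1}+\frac1{k_2}-\frac1k\Big)b_{k_1}b_{k_2}\right\}.
\end{aligned}\tag{1}
$$

Rephasing the $n$-parton states by $i^n$ gives

$$
Q=X+X^\dagger,\qquad M^2=\frac KN\,Q^2 ,\tag{2}
$$

with $M^2$ in units of $g^2N/\pi$ throughout. For a normalized state, $p_n$ denotes the probability of finding $n$ partons.

The right sides of (1) are sums of graded commutators. The U(1) modes of the U($N$) theory therefore decouple. Also, the unitary involution

$$
\tau:\ a_k\to a_k^T,\qquad b_k\to b_k^T
$$

anticommutes with $X$ and hence with $Q$. We call a state *even* or *odd* according to its $\tau$ eigenvalue. Since $Q$ exchanges the two, every massive level contains equally many even and odd states.

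## 3 DLCQ at Finite $N$ and Large $K$

A state with $K-\ell$ partons will be said to have *level* $\ell$, and $\Pi_\ell$ is the projector on it. At fixed $N$ and $\ell$, all but a bounded number of the partons are bosons of unit momentum. We therefore write $Z=a_1$ and $\theta=b_1$, and let ${\cal E}$ be the Fock space of all modes other than $Z$. Its level $\ell$ part ${\cal E}_\ell$ is finite dimensional.

A singlet is then a *covariant*: an ${\cal E}$-valued polynomial with $\Psi(UZU^{-1})=U\Psi(Z)$. Its squared norm is $\int|\Psi(Z)|^2e^{-|Z|^2}dZ$, where $|Z|^2={\rm tr}\,Z^\dagger Z$ and the Gaussian measure is normalized.

No term of (1) contains $Z$ twice. Hence $X=\mu(Z)+X_0$, where $X_0$ acts on ${\cal E}$ alone and $\mu(z)$ is the derivation of ${\cal E}$ given by

$$
a_{k+1}\mapsto s_k[b_k,z],\qquad b_{k+1}\mapsto r_k[z,a_k],\qquad
s_k=\frac{k+2}{2k\sqrt{k+1}},\quad r_k=\frac{k-1}{2(k+1)\sqrt k}.\tag{3}
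$$

Put $q(z)=\mu(z)+\mu(z)^\dagger$. For a diagonal matrix $\lambda$, the operator $q(\lambda)$ acts on one parton at a time and preserves its color indices $(i,j)$. Up to a rephasing of the basis it acts there as $|\lambda_i-\lambda_j|\,{\cal J}$, where ${\cal J}$ is the Jacobi matrix of the two chains

$$
b_1\overset{s_1}{-}a_2\overset{r_2}{-}b_3\overset{s_3}{-}a_4\cdots,\qquad\qquad b_2\overset{s_2}{-}a_3\overset{r_3}{-}b_4\cdots .
$$

The square of an odd derivation is a derivation, so in the same basis

$$
q(\lambda)^2=\sum_{\rm partons}|\lambda_i-\lambda_j|^2\,{\cal J}^2 .\tag{4}
$$

The matrix ${\cal J}$ is compact, since its entries tend to zero. It has no normalizable null vector. Indeed, the rows labelled by the $b_k$ force all the $a$ amplitudes of a null vector to vanish. The remaining rows make the $b$ amplitudes grow, by a factor $s_k/r_{k+1}=(k+2)^2/k^2$ at each step.

Thus ${\cal J}^2$ has strictly positive eigenvalues $\epsilon_1\ge\epsilon_2\ge\cdots\to0$. In particular, $q(\lambda)$ is injective on any sector containing a parton with $\lambda_i\ne\lambda_j$.

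To compare $Z$ with a diagonal matrix we use the Schur decomposition $Z=U(\lambda+T)U^{-1}$, with $T$ strictly upper triangular. Its Jacobian is a constant times $|\Delta(\lambda)|^2$, where $\Delta$ is the Vandermonde determinant [8]. With a suitable constant $c$, the map

$$
v\mapsto F(\lambda,T)=c\,\Delta(\lambda)\,v(\lambda+T)\tag{5}
$$

is therefore an isometry from covariants into the oscillator Fock space of $\lambda$ and $T$.

Suppose $v$ takes values in a fixed finite dimensional representation $E$. By covariance under diagonal matrices, each monomial in $T$ that occurs in $F$ carries a weight of $E$. The degree of $F$ in $T$ is consequently bounded by a constant depending only on $E$.

Let ${\cal S}_n$ be the space of $E$-valued covariants of degree $n$, and $E^0$ the zero weight space of $E$. Let ${\cal C}_n$ be the space of $E^0$-valued polynomials in $\lambda$, of degree $n+N(N-1)/2$, that are covariant under permutations up to the sign of the permutation.

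**Lemma.** *The map $\rho v=F|_{T=0}$ is an injective contraction ${\cal S}_n\to{\cal C}_n$. Both ${\rm Tr}(1-\rho^\dagger\rho)$ and $\dim{\cal C}_n-\dim{\cal S}_n$ are $o(n^{N-2})$.*

*Proof.* The map is a contraction by (5), and injective because diagonalizable matrices are dense. Covariance under the matrix unit $e_{ij}$, $i<j$, reads

$$
(\lambda_i-\lambda_j)\frac{\partial F}{\partial T_{ij}}=\big([e_{ij},T]\cdot\partial_T-e_{ij}\big)F .
$$

The right side has norm at most $C\|v\|$, because the degree in $T$ is bounded. On the left we use $\|(\lambda_i-\lambda_j)G\|^2=2\|(1+\hat n)^{1/2}G\|^2$, where $\hat n$ counts the quanta of the oscillator $(\lambda_i-\lambda_j)/\sqrt2$.

It follows that $v\mapsto\partial F/\partial T_{ij}$ is $(1+\hat n)^{-1/2}$ times a uniformly bounded map. On polynomials of degree $n+O(1)$ in $N-1$ variables, ${\rm Tr}(1+\hat n)^{-1}=O(n^{N-3}\log n)$. Since

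$$
\|v\|^2-\|\rho v\|^2\le\sum_{i<j}\|\partial F/\partial T_{ij}\|^2,
$$

the same estimate holds for ${\rm Tr}(1-\rho^\dagger\rho)$.

By the theorems of Kostant and Chevalley [9], $\bigoplus{\cal S}_n$ and $\bigoplus{\cal C}_n$ are both free modules of rank $\dim E^0$ over the ring generated by the $N-1$ Casimirs. The cokernel of $\rho$ is thus a finitely generated torsion module. Its dimension in degree $n$ is $O(n^{N-3})$, and vanishes for large $n$ if $N=2$. ∎

## 4 Analytical Bound State Results

### 4.1 Massless states

An imbalance between symmetry sectors forces massless states, as was noted at $N=\infty$ in [5, 10]. We can evaluate it at every $N$.

**Result 1.** *Define $I_N(K)$ by*

$$
\sum_K I_N(K)\,x^K=\prod_{n=2}^N\ \prod_{k\ge n}\frac{1+x^k}{1-x^k}.\tag{6}
$$

*The number of massless states in ${\cal H}_K$ is $I_N(K)$ plus twice the number of odd massless states. At fixed $N$, $\log I_N(K)\sim\pi\sqrt{(N-1)K}$.*

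*Proof.* Since $Q$ anticommutes with $\tau$, the trace of $\tau$ on $\ker Q$ equals its trace on ${\cal H}_K$. We compute the latter with a different operator. Put $a(z)=\sum a_kz^k$ and $b(z)=\sum b_kz^k$, and let $d$ be the nilpotent odd derivation

$$
d\,a(z)=[b(z),a(z)],\qquad d\,b(z)=b(z)^2 .
$$

It preserves $K$ and also anticommutes with $\tau$. So ${\rm Tr}\,\tau$ may be evaluated on its cohomology.

Theorem B of Fishel, Grojnowski and Teleman [11] states that the cohomology of $d$ on singlets is the free graded commutative algebra generated by the Taylor coefficients of

$$
{\rm tr}\,a(z)^n\quad\text{and}\quad{\rm tr}\,\big[a(z)^{n-1}\,z\,b'(z)\big],\qquad n=2,\dots,N .
$$

For each $n$ this gives one boson and one fermion at every momentum $k\ge n$. All of them are even, so ${\rm Tr}\,\tau=I_N(K)$.

At $x=e^{-\beta}$, the logarithm of (6) is asymptotic to $(N-1)\pi^2/4\beta$ as $\beta\to0$. The Hardy–Ramanujan Tauberian theorem [12] then gives $\log\sum_{K'\le K}I_N(K')\sim\pi\sqrt{(N-1)K}$. The factors $1/(1-x^2)$ and $1/(1-x^3)$ imply $I_N(K)\ge I_N(K')$ for $K'\le K-2$, so the single coefficient has the same growth. ∎

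For $N\ge K$ and $K=2,\dots,8$, the index is $2,4,8,16,32,60,114$. For $N\ge K$ it always equals the number of products of single trace states, taking $2(k-1)$ such states at momentum $k$. The rule $2^{K-1}$ of [3] matches it through $K=6$. That rule cannot hold for all $K$, since $\dim{\cal H}_K=e^{O(\sqrt K)}$ at fixed $N$.

The index already shows that the longest states are rare at low energy. With $D=N^2-1$,

$$
\sum_\ell\dim{\cal E}_\ell\,e^{-\beta\ell}=2^D\prod_{j\ge1}\coth^D(\beta j/2)\le2^De^{\pi^2D/4\beta}.
$$

Optimizing $\beta$, the number of states with at least $(1-\varepsilon)K$ partons is at most a power of $K$ times $e^{\pi\sqrt{D\varepsilon K}}$. For $\varepsilon<1/(N+1)$ this is exponentially smaller, in $\sqrt K$, than $I_N(K)$. So the probability of having that many partons, averaged over the eigenstates in any mass window that contains zero, tends to zero.

### 4.2 The string-like tower

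**Result 2.** *Let $\Psi\in{\cal H}_K$ be normalized. Let $p$ be the squared norm of its component that is odd and has $K$ partons, exactly two of them fermions. Then for all $N\ge2$ and all $K$,*

$$
\langle M^2\rangle\ \ge\ \frac{9K}{2N}\Big(p-\frac{p_{K-2}}{162}\Big)\ \ge\ \frac{K}{36N}\,(163\,p-1).\tag{7}
$$

*Proof.* We work in the U($N$) theory, which contains the SU($N$) states. Call the component in question $u$. We shall write it as $Xw$, with $w$ and $X^\dagger w$ both under control.

Singlets made of two $\theta$'s and any number of $Z$'s are spanned by invariants $c(Z)$ times either ${\rm tr}(\theta Z^r)\,{\rm tr}(\theta Z^s)$ or

$$
m_{r,s}={\rm tr}(\theta Z^r\theta Z^s)=-m_{s,r}.
$$

The former are even and the latter odd, so $u$ is a combination of the $c(Z)m_{r,s}$. Now define

$$
w_{rs}={\rm tr}(a_2Z^r\theta Z^s)-{\rm tr}(a_2Z^r)\,{\rm tr}(\theta Z^s)+(r\leftrightarrow s).
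$$

From $Xa_2=s_1[\theta,Z]$ and $XZ=X\theta=0$ we obtain

$$
Xw_{rs}=2s_1(m_{r+1,s}-m_{r,s+1}).
$$

These differences telescope to $m_{r,s}-m_{s,r}=2m_{r,s}$. Hence $u=Xw$ for some combination $w$ of the $c(Z)w_{rs}$.

Write $w=t^{cd}(Z)\,a_2^c\,\theta^d$ in the orthonormal basis, so that $\|w\|=\|t\|$. The double trace terms in $w_{rs}$ were chosen to give $t$ a definite symmetry. It is antisymmetric under exchange of the two fundamental indices, and separately under exchange of the two antifundamental indices. In particular $t^{cd}=t^{dc}$.

Let $L_1^a$ and $L_2^a$ be the Hermitian color generators on the two slots of $t$, and $L_Z^a$ those acting on $Z$. Put ${\sf z}_h=L_h^aZ^a$ for $h=1,2$. The singlet condition is $(L_1+L_2+L_Z)t=0$. Together with $Z^aL_Z^a=\partial_aL_Z^a=0$, it gives

$$
{\sf z}_2t=-{\sf z}_1t,\qquad{\sf z}_2^\dagger t=-{\sf z}_1^\dagger t .
$$

Both of these tensors are therefore antisymmetric in $c,d$.

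Up to a phase, $Xw=s_1({\sf z}_1t)^{cd}\theta^c\theta^d$. The operator $X^\dagger$ can join three kinds of pairs in $w$:

- Joining $\theta Z\to a_2$ contracts the antisymmetric tensor ${\sf z}_2^\dagger t$ with $a_2^ca_2^d$, and gives zero.
- Joining $a_2\theta\to a_3$ contracts the symmetric tensor $t$ with a structure constant, and gives zero.
- Joining $a_2Z\to b_3$ gives $r_2({\sf z}_1^\dagger t)^{cd}b_3^c\theta^d$, up to a phase.

With $s_1^2=9/8$ and $r_2^2=1/72$ we find

$$
\|Xw\|^2=\tfrac94\|{\sf z}_1t\|^2,\qquad\|X^\dagger w\|^2=\tfrac1{72}\|{\sf z}_1^\dagger t\|^2 .\tag{8}
$$

The two norms are related by the commutator

$$
[{\sf z}_1^\dagger,{\sf z}_1]=L_1^aL_1^a+[L_1^a,L_1^b]\,Z^b\partial_a=L_1\cdot(L_1+L_Z),
$$

which equals $-L_1\cdot L_2$ on $t$. For U($N$) one has $L_1\cdot L_2=P+\bar P-C_1-C_2$. Here $P$ and $\bar P$ exchange the fundamental and the antifundamental indices. The $C_h$ are the contractions of a fundamental index of one slot with the antifundamental index of the other, each equal to $N$ times an orthogonal projector.

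Since $Pt=\bar Pt=-t$, it follows that $\|{\sf z}_1t\|^2\ge\|{\sf z}_1^\dagger t\|^2+2\|t\|^2$. By (8),

$$
p=\|Xw\|^2\ge\tfrac92\|w\|^2+162\,\|X^\dagger w\|^2 .\tag{9}
$$

Finally, $X^\dagger w$ has $K-2$ partons, so

$$
p=\langle Xw,\Psi\rangle=\langle w,Q\Psi\rangle-\langle X^\dagger w,\Psi\rangle\le\|w\|\,\|Q\Psi\|+\|X^\dagger w\|\sqrt{p_{K-2}} .
$$

The Cauchy–Schwarz inequality and (9) give $p\le\frac29\|Q\Psi\|^2+p_{K-2}/162$. With (2) and $p_{K-2}\le1-p$, this is (7). ∎

The parton content in Result 2 is that of the observed tower. At $N=\infty$ and $K=9$, one member of the lightest massive multiplet has on average $8.96$ partons and $2.00$ fermions (Table 3 of [5]). We saw above that single trace states with $K$ partons and two fermions are odd.

For $p\ge0.9$, equation (7) gives $M^2>4K/N$. This exceeds the planar value $88.85/K$ once $K>4.72\sqrt N$. For the case $N=10$ studied in [3], no such state can follow the planar curve beyond $K=14$. More generally, states of bounded mass at fixed $N$ have $p\le1/163+O(1/K)$.

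The operators ${\sf z}_h$ are familiar from the two impurity problem of ${\cal N}=4$ super Yang-Mills, and spacings of order $1/N$ occur in its giant graviton sector [13]. The bound (7), however, concerns the full DLCQ Hamiltonian, including the terms that change the parton number.

### 4.3 The limiting spectrum

Let $\Pi_\ell^\pm$ project on the states of ${\cal H}_K$ with level $\ell$ and $\tau=\pm1$. Let ${\cal E}_\ell^\pm$ be the space of zero weight vectors in ${\cal E}_\ell$ with $\tau=\pm1$. Neither of these spaces is zero: take the $\ell$th power of a diagonal component of $a_2$, with or without a factor $\theta_{12}\theta_{21}$.

**Result 3.** *Fix $N\ge2$ and $\ell\ge0$. For every bounded continuous $\varphi$,*

$$
\lim_{K\to\infty}\frac{{\rm Tr}\,\big[\Pi_\ell^\pm\,\varphi(NM^2/K^2)\big]}{{\rm Tr}\,\Pi_\ell^\pm}
=\int d\lambda\ \frac{{\rm tr}_{{\cal E}_\ell^\pm}\,\varphi\big(q(\lambda)^2\big)}{\dim{\cal E}_\ell^\pm}.\tag{10}
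$$

*Here $d\lambda$ is the uniform probability measure on complex traceless diagonal matrices with $|\lambda|=1$. For $N=2$, $K$ runs through the values with $(-1)^{K-\ell}=\pm1$.*

This is a limit theorem of Szegő type [14], and the off-diagonal partons play the role of the heavy modes along the valleys of a matrix model [15].

*Proof.* The operator $q(\lambda)$ conserves the number of partons in ${\cal E}$, which is bounded on ${\cal E}_\ell$. By (4), the measure on the right of (10) has compact support. It is therefore enough to prove convergence of the moments of $Q^2/K=NM^2/K^2$.

The $m$th moment involves only levels up to $\ell+m$, so we may replace ${\cal E}$ by a fixed finite dimensional $E$. The singlets then form a finite sum ${\cal S}$ of spaces ${\cal S}_n$ with $n=K-O(1)$, and $\dim{\cal S}=O(K^{N-2})$. Let ${\cal C}$ be the corresponding sum of spaces ${\cal C}_n$.

The operators $A=\mu(Z)/\sqrt K$ on ${\cal S}$ and $B=\mu(\lambda)/\sqrt K$ on ${\cal C}$ are uniformly bounded. They satisfy

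$$
Q/\sqrt K=A+A^\dagger+O(K^{-1/2}),\qquad\rho A=B\rho .
$$

Write $\rho=V|\rho|$ with $V$ an isometry. Like $\rho$, it commutes with $\tau$ and with the level. By the Lemma, $\rho-V$ and $1-VV^\dagger$ have squared Hilbert–Schmidt norm $o(K^{N-2})$. The same is then true of $VAV^\dagger-B$ and of its adjoint. Up to $o(K^{N-2})$, the moment we want is thus

$$
{\rm Tr}_{\cal C}\,\Pi_\ell^\pm(B+B^\dagger)^{2m}.
$$

Only terms with $m$ factors each of $B$ and $B^\dagger$ contribute. To leading order they may be normal ordered, giving matrices on $E^0$ times $K^{-m}\lambda^I\partial^J$, with multi-indices $|I|=|J|=m$.

We take the trace on all polynomials in $\lambda$, inserting the projector $\frac1{N!}\sum_\sigma{\rm sgn}(\sigma)\,\sigma$ onto ${\cal C}$. Let $\zeta_1,\dots,\zeta_{N-1}$ be the eigenvalues of $\sigma$ on the $\lambda$ oscillators. In an eigenbasis, the traces in degree $n$ have the generating function

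$$
\sum_nx^n\,{\rm Tr}_n\,(\sigma\lambda^I\partial^J)=\delta_{IJ}\,I!\prod_h\frac{(\zeta_hx)^{I_h}}{(1-\zeta_hx)^{I_h+1}} .
$$

For $\sigma=1$ the coefficient is $\delta_{IJ}I!\binom{n+N-2}{m+N-2}$. To leading order this equals $n^m\binom{n+N-2}{N-2}\int d\lambda\,\lambda^I\bar\lambda^J$. So $B+B^\dagger$ is replaced by $q(\lambda)$, averaged over the sphere.

For $N\ge3$, any $\sigma\ne1$ has two distinct eigenvalues. Its poles are then of lower order, and it does not contribute to the limit. For $N=2$, the transposition acts as $(-1)^{\text{parton number}}\,\tau$, and only imposes $\tau=(-1)^{K-\ell}$. Dividing by the $m=0$ trace gives (10). ∎

Together with (4), Result 3 gives the asymptotic masses

$$
M^2\simeq\frac{K^2}{N}\sum_{\text{off-diagonal partons}}|\lambda_i-\lambda_j|^2\,\epsilon ,\tag{11}
$$

where each $\epsilon$ is an eigenvalue of ${\cal J}^2$. For distinct $\lambda_i$, the kernel of $q(\lambda)$ is spanned by states of diagonal partons, which are even. The odd limiting distribution therefore has no atom at zero. The fraction of the odd spectral weight at level $\ell$ that lies at masses $M^2=o(K^2)$ tends to zero.

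For SU(2) more is true, because ${\rm Tr}\,\Pi_\ell^-$ stays bounded. *Every* sequence of odd eigenstates with $M^2=o(K^2)$ has $p_{K-\ell}\to0$ for each fixed $\ell$. Since each massive multiplet contains odd states, no light massive multiplet consists of states with $K-O(1)$ partons. In this case $|\lambda_1-\lambda_2|^2=2$, and (11) becomes the discrete spectrum $M^2\simeq K^2\sum\epsilon$.

### 4.4 Exceptional states

For $N\ge3$, Result 3 leaves room for a vanishing fraction of light states, associated with coinciding eigenvalues of $Z$. Call SU($N'$) *saturated* if it has exactly $I_{N'}(K)$ massless states at every $K$. By Result 1, this means that it has no odd massless state.

**Result 4.** *Suppose that SU($N'$) is saturated for all $2\le N'<N$. Then for each $\ell$ and $\delta>0$ there is a $c>0$ such that, for all large $K$, every normalized odd state with $p_{K-\ell}\ge\delta$ has $\langle M^2\rangle\ge cK$.*

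The proof follows a state to large $Z$, in the spirit of the limit operator method [16].

*Proof.* Suppose the conclusion fails. There is then a sequence of normalized odd states with $K\to\infty$, $p_{K-\ell}\ge\delta$ and $Q\Psi=\eta\,\Xi$, where $\|\Xi\|\le1$ and $\eta\to0$. We pass to subsequences freely.

*Choice of a base point.* Define the conjugation invariant densities

$$
\omega=(|\Psi|^2+|\Xi|^2)\,e^{-|Z|^2},\qquad\omega_\ell=|\Pi_\ell\Psi|^2e^{-|Z|^2}.
$$

The translation $(D_z\Psi)(Y)=e^{-{\rm tr}\,z^\dagger Y-|z|^2/2}\,\Psi(z+Y)$ preserves holomorphy and shifts these densities by $z$. The mean value inequality therefore gives $\omega(z)\le C\int_{|Y|\le1}\omega(z+Y)\,dY$.

Hence $S_R(z)=\sup_{|Y|\le R}\omega(z+Y)$ has integral at most some $C_R$, independent of $K$. The function $S=\sum_{R\ge1}2^{-R}S_R/C_R$ is positive and has integral at most one.

Since $\Pi_\ell\Psi$ has degree $K-O(1)$, the density $\omega_\ell$ concentrates at $|Z|^2=K+O(\sqrt K)$. By (5) and the bound on the degree in $T$, we also have $\int|T|^2\omega_\ell\le C$. So for some fixed $R_0$, the region $|Z|^2\ge K/2$, $|T|\le R_0$ carries weight at least $\delta/2$. It must contain a point $Z_K$ with

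$$
\omega_\ell(Z_K)\ge\tfrac\delta4\,S(Z_K).
$$

Group the eigenvalues of $Z_K$ into blocks, so that differences stay bounded within a block and diverge between blocks. There are at least two blocks, since the eigenvalues sum to zero and are not all bounded. Conjugate $Z_K$ to upper triangular form with each block contiguous. Let $z_K$ be the diagonal matrix of block averages. Then $Z_K-z_K$ converges to an upper triangular matrix $Y_*$.

*The limit.* The functions $\tilde\Psi=D_{z_K}\Psi/\sqrt{S(Z_K)}$ and $\tilde\Xi=D_{z_K}\Xi/\sqrt{S(Z_K)}$ are locally bounded in the norm of ${\cal E}$, uniformly in $K$. By Montel's theorem, $\tilde\Psi$ converges locally uniformly at each level to an entire function $\Phi$. Each value $\Phi(Y)$ has finite norm, and $\Pi_\ell\Phi(Y_*)\ne0$.

The limit is odd, and covariant under the block diagonal subgroup. Since $D_z$ shifts $Z$ by $z$ and $\partial_Z$ by $\bar z$, we have exactly

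$$
\big(Q+q(z_K)\big)\tilde\Psi=\eta\,\tilde\Xi .\tag{12}
$$

At each level, $Q\tilde\Psi\to Q\Phi$.

*Partons between blocks drop out.* Consider a sector of ${\cal E}$ whose off-block partons have a given nonempty list of color indices. It is preserved by $q(z_K)$. Divide (12) in this sector by the largest eigenvalue difference on the list, which diverges.

In the limit, this component of $\Phi(Y)$ is annihilated by an operator whose square has the form (4), with at least one nonzero coefficient. That operator is bounded and injective, so the component vanishes. Thus $\Phi$ takes values in the sector of ${\cal E}$ with no off-block partons.

*Reduction to the blocks.* Project (12) on this last sector, where $q(z_K)=0$. Every vertex of $Q$ contains at least two oscillators of ${\cal E}$. If both lie in the block diagonal algebra $\mathfrak l$, so does the third oscillator. Hence $Q_{\mathfrak l}\Phi=0$, where $Q_{\mathfrak l}$ is the supercharge (2) built from $\mathfrak l$.

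The restriction of $\Phi$ to $Y\in\mathfrak l$ is not zero. Indeed, the complexified center of the block diagonal subgroup acts trivially on the values of $\Phi$, and it contracts $Y_*$ to its block diagonal part.

Since $Q_{\mathfrak l}$ conserves momentum, some homogeneous term in the Taylor series of this restriction is a nonzero odd massless singlet of the $\mathfrak l$ theory. Now $Q_{\mathfrak l}^2$ is the sum of the nonnegative operators $Q^2$ of the separate blocks, and the modes of the center are even. So one block, of size $2\le N'<N$, has an odd massless state. This contradicts saturation. ∎

## 5 Discussion

We have found that the light string-like tower of the $(1,1)$ theory belongs to the regime in which $N$ is large compared with $K$. At fixed $N$, states with its parton content have $M^2$ growing at least linearly in $K$. The bound (7) overtakes the planar curve at $K$ of order $\sqrt N$, which for $N=10$ lies beyond the resolutions reached in [3]. The reason is that the many bosons of unit momentum form a condensate, which gives large masses to the off-diagonal partons. Their spectrum is governed by the Jacobi matrix ${\cal J}$.

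Any mass window containing zero holds at least $I_N(K)$ massless states. This number grows like that of $N-1$ free superfields, with central charge $3(N-1)/2$.

Two questions remain open. First, we have not proved that the index is saturated. Saturation is consistent with the planar counts of [4] and with the counts of [3] for $K\le6$. It enters only as the hypothesis of Result 4, and Results 1 to 3 do not depend on it.

Second, we have not determined whether the finite $N$ theory has a mass gap above its massless states. Our mass estimates concern states with $K-O(1)$ partons, including the states of the tower at the resolution where they first appear. They do not constrain a bound state followed to $K\to\infty$ with a fixed dominant parton number. What they show is that the mechanism proposed in [3] for an accumulation point, in which ever longer strings of this type first appear at ever smaller masses, does not operate at fixed $N$.
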